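\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{fullpage,amssymb,amsmath,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Setting}[Theorem]{Setting}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\mfP}{\mathfrak{P}}
\newcommand{\mfQ}{\mathfrak{Q}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\Lr}{\mathcal{L}_{\rm ring}}
\newcommand{\CC}{{\rm CC}}
\newcommand{\PSCC}{{\rm P}S^\tau{\rm CC}}
\newcommand{\PTC}{{\rm P}T{\rm C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bZ}{\mathbf{Z}}

\begin{document}

\title{A short proof that geometric local-global\\ principles are elementary}
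\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Fehm, the fields that satisfy a local-global principle for rational
points with respect to the orderings and $p$-valuations of bounded type above finitely
many given primes form an elementary class. We prove this with one explicit curve and
one application of the compactness theorem. The proof uses no definition of holomorphy
domains, no model completeness of real or $p$-adically closed fields, and no denseness
theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Geometric local-global principles}

Let $K$ be a field of characteristic zero, $S$ a finite set of orderings and
$p$-valuations of $K$, and $\tau=(e,f)$ a pair of positive integers. For an extension
$F$ of $K$, consider the orderings and $p$-valuations of $F$ above $S$, the latter
with relative initial ramification at most $e$ and relative residue degree dividing
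$f$. Following Fehm \cite{Feh}, $F$ is called $\PSCC$ if a smooth $F$-variety has a
rational point as soon as it has a point in every real or $p$-adic closure of $F$ at
one of these. The PAC fields of characteristic zero, the PRC fields of \cite{PrePRC}
and the P$p$C fields of \cite{Grob} are special cases. The main theorem of \cite{Feh}
says that the $\PSCC$ fields form an elementary class.

\subsection{Earlier proofs}

The proof in \cite{Feh} translates the local hypothesis into a formula over $F$. It
first defines holomorphy domains, then uses them to quantify over primes, and then
uses a model completion to quantify over closures. It also relies on the work of Pop
\cite{Pop}, by which such a field is dense in its real and $p$-adic closures.

A shorter route can be assembled from the work of Montenegro and Rideau-Kikuchi
\cite{MR}, whose approach is close to that of Schmid \cite{Sch}. For a theory $T$ of
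large fields, they call $F$ \emph{pseudo $T$-closed} ($\PTC$) if it satisfies the
local-global principle with respect to \emph{all} models of $T$ containing $F$. They
show that this is an inductive class, and they list the fields of \cite{Feh} among
their examples. This identification needs an argument, because a $p$-adically closed
extension of a field need not contain a $p$-adic closure of it (Remark
\ref{rem:needed}). The argument available in the literature is again a denseness
theorem: either that of Pop, or that of \cite[\S3]{MR}, which is proved by comparing
minimal local fields with completions at $V$-topologies.

\subsection{Results}

We give a direct proof of Fehm's theorem, in the following form.

\begin{Theorem}\label{thm1}
The class of $\PSCC$ fields is axiomatized by $\forall\exists$-sentences in the
language $\Lr(K)$ of rings with constants for the elements of $K$.
\end{Theorem}

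This contains \cite[Theorem 1.1]{Feh} in its general form, where $K$ is arbitrary and
the primes in $S$ are assumed to be local. We do not need that assumption.

Instead of denseness we use only a statement about value groups, and we read it off
from a single rational point on the curve
\[
 Y^\ell=cU^{2\ell}+U^\ell+c,\qquad U=aX^n,
\]
for suitable integers $c$ and $\ell$ (Proposition \ref{prop:Z}). The statement itself
follows from \cite{Pop}; the new part is its proof. Auxiliary curves have been used to
constrain valuations since Frey \cite{Frey}, see also \cite{HP}, and testing
integrality by asking whether $1+\pi x^\ell$ is an $\ell$-th power is an idea of
J.~Robinson \cite{Rob}. The remaining step, Proposition \ref{prop:ax}, is in substance
a case of the result of \cite{MR} quoted above, and we include a proof.

Holomorphy domains play no role in this argument. In the last section, which is
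independent of the proof of Theorem \ref{thm1}, we show that similar curves give their
uniform diophantine definition \cite[Theorem 1.2]{Feh} as well.

\begin{Theorem}\label{thm2}
Suppose that the primes in $S$ are local, and let $\mfp\in S$. There are $\pi\in K$
and a prime number $\ell$ such that for every $\PSCC$ field $F$ the holomorphy domain
$R_\mfp^\tau(F)$ is
\begin{enumerate}
\item $\{a\in F: (\exists x,y\in F)\; y^\ell=1+\pi a^\ell(1-\pi x^\ell)^\ell\}$,
if $\mfp$ is a $p$-valuation;
\item $\{x^2-\pi y^2: x,y\in F\}$, if $\mfp$ is an ordering.
\end{enumerate}
\end{Theorem}

\section{Preliminaries and Notation}

All fields have characteristic zero, and varieties are geometrically integral. We
write $\N$ for the set of positive integers. From model theory we use the compactness
theorem and quantifier elimination for algebraically closed fields \cite{Mar}.

\subsection{Classical Primes}\label{sec:primes}

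A valuation $v$ is a {\bf $p$-valuation} of {\bf type} $(p,e,f)$ if its residue field
has $p^f$ elements, its value group $\Gamma$ has a least positive element $1$, and
$v(p)=e\in\N$. Thus $\Z$ is a convex subgroup of $\Gamma$, and therefore
\begin{equation}\label{eq:pure}
 n\Gamma\cap\Z=n\Z\quad\text{for all }n\in\N.
\end{equation}
One calls $\Gamma$ a {\bf $\Z$-group} if $(\Gamma:n\Gamma)=n$ for all $n\in\N$. By
\eqref{eq:pure}, this means that $\Gamma=n\Gamma+\Z$ for all $n\in\N$.

A {\bf classical prime} $\mfP$ of a field is an ordering or an equivalence class of
$p$-valuations. We write $\mcO_\mfP$ for the positive cone resp.\ the valuation ring,
and $v_\mfP$ for the valuation, normalized as above. The type of $\mfP$ is denoted
$(p_\mfP,e_\mfP,f_\mfP)$; for an ordering it is $(\infty,1,1)$. The prime is
{\bf local} if it is an archimedean ordering or has value group $\Z$. The restriction
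$\mfp$ of $\mfP$ to a subfield is again a classical prime, and $e_\mfp\mid e_\mfP$,
$f_\mfp\mid f_\mfP$. We say that $\mfP$ {\bf lies above} $\mfp$, with {\bf relative
type} $(e_\mfP/e_\mfp,f_\mfP/f_\mfp)$. Relative types are ordered by
$(e',f')\le(e,f)$ if $e'\le e$ and $f'\mid f$.

A field with a classical prime is {\bf classically closed} (real closed resp.\
$p$-adically closed) if the prime does not extend, with the same type, to any proper
algebraic extension. A {\bf classical closure} of $(F,\mfP)$ is a classically closed
algebraic extension of the same type.

\subsection{Real Closed and Henselian Fields}

We use the following textbook facts.
\begin{enumerate}
\item[(F1)] A $p$-valued field is $p$-adically closed if and only if it is Henselian
and its value group is a $\Z$-group \cite[Theorem 3.1]{PR}.
\item[(F2)] The Henselization of a valued field is an algebraic extension with the
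same value group and residue field, and it embeds into every Henselian extension
\cite[\S5.2]{EP}. A relatively algebraically closed subfield of a real closed field is
real closed \cite[\S3]{PreLec}.
\item[(F3)] If $E$ is real closed, or Henselian for a nontrivial valuation, and $V$ is
a smooth $E$-variety with $V(E)\ne\emptyset$, then $V(E)$ is Zariski-dense in $V$
\cite[Chapter 5]{Jar}.
\end{enumerate}

\section{$\PSCC$ and $\PTC$ Fields}

\begin{Setting}
From now on, $K$ is a field, $S$ is a finite set of classical primes of $K$,
$\tau=(e,f)\in\N^2$, and $F$ is an extension of $K$.
\end{Setting}

\begin{Definition}[\cite{Feh}]
For $\mfp\in S$, let $\mcS_\mfp^\tau(F)$ be the set of classical primes of $F$ above
$\mfp$ of relative type $\le\tau$, and let
$\mcS_S^\tau(F)=\bigcup_{\mfp\in S}\mcS_\mfp^\tau(F)$. Let $\CC_S^\tau(F)$ consist of
all classical closures of $(F,\mfP)$, for $\mfP\in\mcS_S^\tau(F)$. The field $F$ is
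$\PSCC$ if every smooth $F$-variety with a point in each $F'\in\CC_S^\tau(F)$ has an
$F$-rational point.
\end{Definition}

Add a unary predicate to $\Lr(K)$, and consider the structures $(E,\mcO_\mfQ)$ where
$E\supseteq K$, $\mfQ\in\mcS_S^\tau(E)$, and $(E,\mfQ)$ is classically closed. Those
for which $\mfQ$ has a given type and lies above a given $\mfp$ form an elementary
class, by (F1) resp.\ the usual axioms for real closed fields. There are finitely many
choices of $\mfp$ and of the type, and a finite union of elementary classes is
elementary. So these structures are exactly the models of a theory $T$. (For
$S=\emptyset$ there are no models.)

\begin{Definition}[cf.~\cite{MR}]
Let $\mathcal{T}(F)$ be the class of models of $T$ that contain $F$ as a subfield over
$K$. The field $F$ is $\PTC$ if every smooth $F$-variety with a point in each
$E\in\mathcal{T}(F)$ has an $F$-rational point.
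\end{Definition}

\section{Value Groups of $\PTC$ Fields}

In this section we show that the two local-global principles are equivalent.

\begin{Proposition}\label{prop:Z}
If $F$ is $\PTC$, then the value group $\Gamma$ of any $p$-valuation $v$ on $F$ is a
$\Z$-group.
\end{Proposition}

\begin{proof}
Let $a\in F^\times$ and $n\in\N$. We have to show that $v(a)\in n\Gamma+\Z$. Let $m$
be the product of $p$ and the residue characteristics of the valuations in $S$. Then
$v(m)\in\N$. Choose a prime number $\ell>\max\{m,v(m)\}$ and put $c=m^{n\ell+1}$. As
$v(c)=(n\ell+1)v(m)$ is an integer prime to $\ell$, \eqref{eq:pure} gives
\begin{equation}\label{eq:c}
 v(c)\notin\ell\Gamma.
\end{equation}
Consider the affine plane curve
\[
 C:\quad Y^\ell=h(X),\qquad h(X)=c(aX^n)^{2\ell}+(aX^n)^\ell+c.
\]
The quadratic $cZ^2+Z+c$ has two distinct nonzero roots, so $h$ has only simple roots.
Hence $C$ is smooth, and it is geometrically integral by Eisenstein's criterion.

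We claim that $C(E)\neq\emptyset$ for every $E\in\mathcal{T}(F)$. If $E$ is real
closed, this holds because $\ell$ is odd. Otherwise $E$ carries a Henselian valuation
$w$ whose value group is a $\Z$-group and whose residue characteristic divides $m$.
Choose $x\in E^\times$ such that $u=ax^n$ satisfies $0\le w(u)<n$. Since
$w(c)\ge n\ell+1$, we have $w(cu^{\ell})>0$ and $w(cu^{-\ell})>0$. The residue
characteristic is not $\ell$, so by Hensel's lemma
\[
 h(x)=u^\ell\,(1+cu^\ell+cu^{-\ell})
\]
is an $\ell$-th power in $E$. This proves the claim.

Since $F$ is $\PTC$, there is a point $(x,y)\in C(F)$. With $u=ax^n$ we have
\[
 y^\ell=cu^{2\ell}+u^\ell+c.
\]
If $v(u)$ is larger than every integer (which includes the case $u=0$), then
$\ell v(y)=v(c)$. If $v(u)$ is smaller than every integer, then
$\ell v(y)=v(c)+2\ell v(u)$. Both contradict \eqref{eq:c}. As $\Z$ is convex in
$\Gamma$, it follows that $v(a)+nv(x)=v(u)\in\Z$.
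\end{proof}

\begin{Proposition}\label{prop:equiv}
The field $F$ is $\PSCC$ if and only if it is $\PTC$.
\end{Proposition}

\begin{proof}
Since $\CC_S^\tau(F)\subseteq\mathcal{T}(F)$, a $\PSCC$ field is $\PTC$. Conversely,
let $F$ be $\PTC$. It suffices to show that every $(E,\mcO_\mfQ)\in\mathcal{T}(F)$
contains some $F'\in\CC_S^\tau(F)$, for then a variety with points in all such $F'$
has points in all such $E$.

Let $\mfP$ be the restriction of $\mfQ$ to $F$. Since $e_\mfP\mid e_\mfQ$ and
$f_\mfP\mid f_\mfQ$, we have $\mfP\in\mcS_S^\tau(F)$. If $\mfP$ is an ordering, then
by (F2) the relative algebraic closure of $F$ in $E$ is a real closure of $(F,\mfP)$.
If $\mfP$ is a $p$-valuation, then by (F2) the field $E$ contains a Henselization $F'$
of $(F,v_\mfP)$, which has the same type and value group as $\mfP$. This group is a
$\Z$-group by Proposition \ref{prop:Z}, so $F'$ is a classical closure of $(F,\mfP)$
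by (F1).
\end{proof}

\begin{Remark}\label{rem:needed}
The hypothesis on $F$ is needed in the last step. Let $p$ be odd and let $(E,w)$ be
$p$-adically closed of type $(p,2,1)$, with $\sqrt p\in E$ and with some
$s\in E^\times$ such that $w(s)$ exceeds every integer. Put $t=s^2/\sqrt p$. The
restriction $\mfP$ of $w$ to $F=\Q(t)$ has type $(p,1,1)$, so in every classical
closure of $(F,\mfP)$ some $rt$ with $r\in\Q^\times$ is a square. But $w(rt)$ is odd
for all such $r$. Hence $E$ contains no classical closure of $(F,\mfP)$.
\end{Remark}

\section{Axiomatization of $\PSCC$ Fields}

It remains to axiomatize the $\PTC$ property. The local hypothesis does not have to be
expressed by a formula: it is enough that, whenever it holds, it follows from finitely
many equations and inequations that are true in $F$.

For $n,d\in\N$, let $P(\bt,\bZ)$ and $Q(\bt,\bZ)$ be two general polynomials of degree
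$d$ in $\bZ=(Z_1,\dots,Z_n)$, where $\bt$ lists the coefficients of both. For a tuple
$\ba$ from $F$, let $V_\ba\subseteq\mathbb{A}^n_F$ be given by
\[
 P(\ba,\bZ)=0,\qquad Q(\ba,\bZ)\cdot\frac{\partial P}{\partial Z_n}(\ba,\bZ)\ne0.
\]
Let $\eta_{n,d}(\bt)$ be the existential $\Lr$-formula saying that $V_\bt$ has a
rational point. By quantifier elimination for algebraically closed fields, there is a
quantifier-free $\Lr$-formula $\psi_{n,d}(\bt)$ saying that $P(\bt,\bZ)$ is absolutely
irreducible and that $V_\bt$ has a point over the algebraic closure.

If $F\models\psi_{n,d}(\ba)$, then $V_\ba$ is a smooth $F$-variety. Conversely, every
$F$-variety has an open subvariety isomorphic to such a $V_\ba$. Indeed, it is
birational to a hypersurface $P=0$, with $P$ absolutely irreducible and involving
$Z_n$, and we can choose $Q$, not divisible by $P$, so that the birational map is an
open immersion where $Q\neq0$.

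\begin{Definition}
Let $\Sigma$ consist of the field axioms, the quantifier-free diagram of $K$, and all
sentences
\begin{equation}\label{eq:ax}
 (\forall\bt)\,\bigl(\psi_{n,d}(\bt)\wedge\theta(\bt)\rightarrow\eta_{n,d}(\bt)\bigr),
\end{equation}
where $n,d\in\N$ and $\theta$ is an existential $\Lr(K)$-formula such that
$T\models(\forall\bt)(\theta(\bt)\rightarrow\eta_{n,d}(\bt))$.
\end{Definition}

\begin{Proposition}\label{prop:ax}
The field $F$ is $\PTC$ if and only if $F\models\Sigma$.
\end{Proposition}

\begin{proof}
Let $F$ be $\PTC$ and suppose that $F\models\psi_{n,d}(\ba)\wedge\theta(\ba)$, with
$\theta$ as in \eqref{eq:ax}. As $\theta$ is existential, every $E\in\mathcal{T}(F)$
satisfies $\theta(\ba)$, and hence $\eta_{n,d}(\ba)$. So the smooth variety $V_\ba$
has a point in each such $E$, and therefore in $F$. Thus \eqref{eq:ax} holds in $F$.

Now let $F\models\Sigma$, and let $V$ be a smooth $F$-variety with a point in each
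$E\in\mathcal{T}(F)$. Choose an open subvariety of $V$ isomorphic to some $V_\ba$ with
$F\models\psi_{n,d}(\ba)$. By (F3), $V_\ba$ also has a point in each
$E\in\mathcal{T}(F)$. In other words, if $\Delta$ is the quantifier-free diagram of
the $\Lr(K)$-structure $F$, then
\[
 T\cup\Delta\models\eta_{n,d}(\ba).
\]
By the compactness theorem, a finite part of $\Delta$ suffices. Taking its conjunction
and quantifying existentially over the new constants other than $\ba$, we obtain an
existential $\Lr(K)$-formula $\theta(\bt)$ with $F\models\theta(\ba)$ and
$T\models(\forall\bt)(\theta(\bt)\rightarrow\eta_{n,d}(\bt))$. The corresponding axiom
\eqref{eq:ax} gives $V_\ba(F)\neq\emptyset$, so $V(F)\ne\emptyset$.
\end{proof}

Every sentence in $\Sigma$ is equivalent to an $\forall\exists$-sentence, so
Propositions \ref{prop:equiv} and \ref{prop:ax} prove Theorem \ref{thm1}.

\begin{Remark}
If $K$ is a number field, then $T$ has a recursive set of axioms and the formulas
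$\psi_{n,d}$ can be computed. Hence $\Sigma$ is recursively enumerable, and the
$\PSCC$ fields are recursively axiomatizable.
\end{Remark}

\section{Defining Holomorphy Domains}

In this section the primes in $S$ are local and $\mfp\in S$. The {\bf holomorphy
domain} at $\mfp$ is $R_\mfp^\tau(F)=\bigcap_{\mfP\in\mcS_\mfp^\tau(F)}\mcO_\mfP$.

Choose an odd prime number $\ell>e$ different from $p_\mfq$ for all $\mfq\in S$. By
the weak approximation theorem for absolute values \cite[1.1.3]{EP}, choose
$\pi\in K^\times$ such that
\begin{itemize}
\item $v_\mfp(\pi)=1$ resp.\ $\pi<_\mfp0$, and
\item $v_\mfq(\pi-1)>v_\mfq(4)$ resp.\ $\pi>_\mfq0$, for each
$\mfq\in S\smallsetminus\{\mfp\}$.
\end{itemize}
Then $\pi$ is both a square and an $\ell$-th power in every classical closure at a
prime above $S\smallsetminus\{\mfp\}$. As in \cite[\S5]{Feh}, where the idea is
attributed to K\"unzi, we dispose of these primes by means of a factor that has a zero
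there.

\begin{proof}[Proof of Theorem \ref{thm2}]
In both cases the element $0$ lies in both sets, so let $a\in F^\times$.

(1): Put $h(X)=1+\pi a^\ell(1-\pi X^\ell)^\ell$. Suppose that $v(a)<0$ for some
$v=v_\mfP$ with $\mfP\in\mcS_\mfp^\tau(F)$, and let $x\in F$. Since
$1\le v(\pi)\le e<\ell$, the value $v(\pi)$ is not divisible by $\ell$. Hence
$v(\pi x^\ell)\neq0$ and $v(1-\pi x^\ell)\le0$. So $b=a(1-\pi x^\ell)$ has
$v(b)\le-1$, and $v(h(x))=v(1+\pi b^\ell)=v(\pi)+\ell v(b)$ is not divisible by
$\ell$. Thus $h(x)$ is not an $\ell$-th power in $F$.

Conversely, let $a\in R_\mfp^\tau(F)$. The derivative of $h$ vanishes only at $0$ and
at the roots of $1-\pi X^\ell$, where $h$ takes the value $1$. As $h$ is not a
monomial, it has a nonzero root, which is therefore simple. By Eisenstein's criterion,
the conditions $Y^\ell=h(X)$, $Y\neq0$ define a smooth $F$-variety. In a closure at a
prime above $\mfp$ it has a point with $X=0$, by Hensel's lemma. In every other
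$F'\in\CC_S^\tau(F)$ it has the point $(\pi^{-1/\ell},1)$. So it has an $F$-rational
point.

(2): Since $\pi<_\mfp0$, every $x^2-\pi y^2$ lies in $R_\mfp^\tau(F)$. Conversely, let
$a\in R_\mfp^\tau(F)$. The smooth conic $X^2-\pi Y^2=a$ has the point $(\sqrt a,0)$ in
each real closure at an ordering above $\mfp$. Over every other $F'\in\CC_S^\tau(F)$
the form $X^2-\pi Y^2$ is a product of two independent linear forms, and so represents
$a$. Hence the conic has an $F$-rational point.
\end{proof}

\end{document}
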